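\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=31mm]{geometry}
\setlist{topsep=0.4ex,itemsep=0ex,parsep=0.4ex}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\header}[1]{\medskip\noindent\textbf{\textit{#1}:}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\wcol}{wcol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}{Claim}[thm]

\title{\bf\boldmath Shallow Minors and Simple Drawings of\\ $k$-Matching-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph in the plane is \emph{$k$-matching-planar} if no edge is
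crossed by a matching with more than $k$ edges. We prove that every graph with
such a drawing is an $r$-shallow minor of the strong product of a planar graph
and $K_c$, where $r$ and $c$ depend only on $k$. Conversely, we prove that every
such shallow minor has an $\ell$-matching-planar drawing that is \emph{simple}
(any two edges meet at most once), where $\ell$ depends only on $r$ and $c$.
This characterises $k$-matching-planar graphs up to a change of parameters, and
shows that they can always be redrawn simply. It answers all four open problems
of Hendrey, Karol and Wood. It also implies that, up to the deletion of
boundedly many vertices, matching-planar classes are exactly the weakly sparse
first-order transductions of planar graphs.

The proof has two parts. The first divides an arbitrary $k$-matching-planar
drawing into cells, so that each cell meets few stars and each edge can be
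rerouted through few cells. The second constructs a metric on a planar graph
whose shortest paths may pass through vertices of large degree without
accumulating there.
\end{abstract}

\section{Introduction}

There are two common ways to say that a graph is close to planar. In graph
drawing, one restricts the crossings of a drawing. In graph sparsity theory, one
starts from a planar graph and applies local operations, such as duplicating
vertices and contracting subgraphs of small radius. This paper shows that for
one natural restriction on crossings, the two approaches describe the same
graphs. We use this to prove that the restriction survives, in a weaker form,
when the drawing is required to be simple.

\subsection{$k$-Matching-Planar Graphs}

A topological graph (a graph drawn in the plane) is \defn{$k$-matching-planar}
if there is no edge $e$ such that the edges crossing $e$ include a matching of
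size $k+1$. An abstract graph is \defn{$k$-matching-planar} if it has such a
drawing. Versions of this condition appear in the work of Ackerman, Fox, Pach
and Suk~\cite{AFPS} and of Merker, Scherzer, Schneider and
Ueckerdt~\cite{MSSU}. Hendrey, Karol and Wood~\cite{HKW} studied it
systematically. They observed that, for suitable parameters, it covers
$k$-planar, fan-planar and $k$-fan-bundle-planar graphs. They proved a product
structure theorem for these drawings, assuming a bound on the number of pairwise
crossing edges at a vertex.

That assumption holds for \defn{simple} topological graphs, in which two edges
never share more than one point, counting endpoints. Whether a class of drawings
can be made simple depends on the class. Hoffmann, Liu, Reddy and
T\'oth~\cite{HLRT} showed that $k$-planar graphs have simple $f(k)$-planar
drawings, and Klemz, Knorr, Reddy and Schr\"oder~\cite{KKRS} showed that
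fan-planar drawings can be made simple. In contrast, Hlin\v{e}n\'y and
K\"odm\"on~\cite{HK} showed that there is no $k$ for which all min-2-planar
graphs have simple min-$k$-planar drawings.

Hendrey et al.\ close with four questions. The strongest of them
\cite[Question~8.3]{HKW} asks whether $k$-matching-planar drawings can be made
simple. We show that they can.

\begin{thm}\label{thm:simple}
There is a function $f$ such that every $k$-matching-planar graph is isomorphic
to a simple topological $f(k)$-matching-planar graph.
\end{thm}

In a $k$-matching-planar drawing, an edge may cross arbitrarily many edges, and
may cross each of them arbitrarily often. So the rerouting arguments used for
$k$-planar graphs have no bounded quantity to preserve. We instead deduce
Theorem~\ref{thm:simple} from a structural description.

\subsection{Shallow Minors}

A graph $G$ is an \defn{$r$-shallow minor} of a graph $J$ if $G$ can be obtained
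from a subgraph of $J$ by contracting disjoint subgraphs of radius at most $r$.
Hickingbotham and Wood~\cite{HW} found that many beyond planar classes consist
of shallow minors of strong products $H\boxtimes K_c$ with $H$ planar. For
$k$-matching-planar graphs, even with simple drawings, only a \emph{weak}
shallow minor was known~\cite{HKW}. There the contracted subgraphs are close to
a single vertex of the host graph, but may themselves have unbounded radius. Our
main structural theorem gives a true shallow minor, with no assumption on the
drawing.

\begin{thm}\label{thm:shallow}
For $k\geq2$, every $k$-matching-planar graph is an $r$-shallow minor of
$H\boxtimes K_c$ for some planar graph $H$, where $c\in\OO(k^4)$ and
$r\in2^{\OO(k^2\log k)}$.
\end{thm}

Such shallow minors are easily seen to be matching-planar. We prove that the
drawing can be chosen to be simple.

\begin{thm}\label{thm:draw}
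For $c,r\geq2$ and every planar graph $H$, every $r$-shallow minor of
$H\boxtimes K_c$ is isomorphic to a simple topological $\ell$-matching-planar
graph, where $\ell\in2^{\OO(r^2\log(cr))}$.
\end{thm}

These two results give Theorem~\ref{thm:simple} with
$f(k)\in2^{2^{\OO(k^2\log k)}}$, as well as the following characterisation.

\begin{thm}\label{thm:char}
The following are equivalent for a class of graphs $\mathcal G$:
\begin{enumerate}[(a)]
\item for some $k$, every graph in $\mathcal G$ is $k$-matching-planar;
\item for some $k$, every graph in $\mathcal G$ has a simple $k$-matching-planar
drawing;
\item for some $c$ and $r$, every graph in $\mathcal G$ is an $r$-shallow minor
of $H\boxtimes K_c$ for some planar graph $H$.
\end{enumerate}
\end{thm}

\subsection{Applications}\label{sec:apps}

\header{Product Structure and Quasi-Planarity}
Theorem~\ref{thm:simple} also answers Questions 8.1, 8.2 and 8.4 of \cite{HKW}.
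In a simple drawing, edges at a common vertex do not cross, which answers
Question~8.2. Hence the product structure theorem \cite[Theorem~1.2]{HKW} and
its consequences hold for all $k$-matching-planar graphs, with bounds depending
only on $k$. This answers Question~8.1. Finally, pairwise crossing edges in a
simple drawing form a matching. So every $k$-matching-planar graph has a drawing
with no $f(k)+2$ pairwise crossing edges, which answers Question~8.4.

\header{First-Order Transductions}
A \defn{transduction} colours the vertices of a graph, redefines adjacency by a
fixed first-order formula, and passes to an induced subgraph. A class is
\defn{weakly sparse} if it excludes some $K_{n,n}$ as a subgraph. Gajarsk\'y,
G{\l}adkowski, Jedelsk\'y, Pilipczuk and Toru\'nczyk~\cite{GGJPT} described the
weakly sparse transductions of planar graphs in terms of shallow minors.
Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ} translated this into a condition on
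drawings, in which the edges are subdivided and each component of the resulting
crossing graph is covered by few fans. We obtain a description by a single
forbidden crossing pattern. The new direction is `if'.

\begin{thm}\label{thm:fo}
A weakly sparse class $\mathcal G$ is transducible from the class of planar
graphs if and only if, for some $k$, every graph in $\mathcal G$ can be made
$k$-matching-planar by deleting at most $k$ vertices.
\end{thm}

\header{Weak Colouring Numbers}
Given an ordering of $V(G)$, a vertex $u$ is \defn{weakly $s$-reachable} from
$v$ if $u$ is the least vertex of some $vu$-path of length at most $s$. The
number $\wcol_s(G)$ is the minimum, over all orderings, of the maximum number of
vertices weakly $s$-reachable from one vertex. Product structure bounds it by a
polynomial in $s$ whose degree depends on $k$. We obtain degree 3, as in the
bound for planar graphs in \cite{HOQRS}.

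\begin{thm}\label{thm:wcol}
Every $k$-matching-planar graph $G$ satisfies $\wcol_s(G)\in\OO_k(s^3)$.
\end{thm}

There are graphs of treewidth 4 with $\wcol_s=\binom{s+4}{4}$ for every
$s$~\cite{GKRSS}. This gives the following.

\begin{cor}
For every $k$, some graph of treewidth $4$ is not $k$-matching-planar.
\end{cor}

Every graph of treewidth 4 is a weak 1-shallow minor of $H\boxtimes K_5$, where
$H$ is the planar graph obtained from its decomposition tree by adding a
dominant vertex. So Theorem~\ref{thm:char} is false for weak shallow minors.

\subsection{Proof Highlights}

Orient $G$ with bounded outdegree, and let the \defn{region} of a vertex $v$ be
the union of the edges with head $v$. Each edge then meets few regions, but may
alternate between them any number of times. We divide the plane into connected
cells, so that each cell meets few regions and each edge can be rerouted through
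few of the cells that it meets.

This aim resembles that of scattering partitions~\cite{Filtser} and of the
partitions showing that string graphs are quasi-isometric to planar
graphs~\cite{CCTZ,Davies}. Those results control the diameter of a cell, which
does not control the number of regions in it when degrees are unbounded.
Coloured planarisations~\cite{HKW} do control this number, but their short
routes may pass through cells that the edge never met.

\header{Slits}
We first cut the plane along paths that are geodesic with respect to the
regions. Each region falls into at most twelve pieces, and the resulting
arrangement has bounded treewidth. The construction adapts the use of Sperner's
Lemma by Pilipczuk and Siebertz~\cite{PS} and by Dujmovi\'c, Joret, Micek,
Morin, Ueckerdt and Wood~\cite{DJMMUW}.

\header{Shields}
We then induct on treewidth, using the standard layering of a chordal graph
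(see~\cite{DMW}). Each component of the deeper layers is surrounded by new
vertices, called shields, through which paths can take shortcuts. Complete
shields would nest arbitrarily deeply, and a path could be forced to cross all
of them. So we leave a gap wherever a fourth layer of shields would be needed.
Planarity implies that only a few of the gaps matter.

\header{Heights}
Unique shortest paths in a plane graph yield a simple drawing. Routing edges
along short paths is also the basis of \cite{HLRT}, but here too many shortest
paths may use one vertex of large degree. We give each vertex a height, namely
the logarithm of its Katz index~\cite{Katz}, and add the change in height to the
length of each edge. Shortest paths then have few edges and never descend far.

\subsection{Outline}

Section~\ref{sec:prelim} contains definitions and the passage from drawings to
regions. Sections~\ref{sec:slits} and~\ref{sec:cells} prove the Slit Lemma and
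the Cell Lemma. Section~\ref{sec:draw}, which does not depend on them, proves
Theorem~\ref{thm:draw}. Section~\ref{sec:final} proves Theorem~\ref{thm:shallow}
and the applications, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Basics}

All graphs are finite. The graph $G$ to be drawn is simple, while auxiliary
plane graphs may have loops and parallel edges. A set of vertices is
\defn{connected} if it is non-empty and induces a connected subgraph. Two sets
\defn{touch} if they intersect or are joined by an edge. We write $N(D)$ for the
set of vertices outside $D$ that have a neighbour in $D$. A \defn{map} is a
connected plane graph in which every face is bounded by a closed walk of length
at most 3.

We use Sperner's Lemma in the following form (see \cite{DJMMUW}). Let $F$ be a
cycle in a simple plane triangulation, with $V(F)$ partitioned into three
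subpaths coloured $1,2,3$. However this colouring is extended to the vertices
inside $F$, some face inside $F$ has all three colours.

\subsection{Models and Treewidth}

A \defn{$(c,r)$-model} of $G$ in $H$ is a family $(B_v:v\in V(G))$ of subsets of
$V(H)$ such that each $H[B_v]$ has radius at most $r$, each vertex of $H$ lies
in at most $c$ of the sets, and $B_u$ touches $B_v$ for each $uv\in E(G)$. Such
a model exists if and only if $G$ is an $r$-shallow minor of $H\boxtimes K_c$.
Indeed, one direction projects onto $H$, and the other gives the sets containing
a vertex distinct copies of that vertex.

In a rooted tree $T$, let $T_x$ be the subtree consisting of $x$ and its
descendants. A node is not its own ancestor. The next lemma is standard.

\begin{lem}\label{lem:tree}
For every connected graph $J$ of treewidth at most $t$, there is a rooted tree
$T$ on $V(J)$ such that for each node $x$, the set $V(T_x)$ is connected in $J$,
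and its neighbourhood in $J$ consists of at most $t$ ancestors of $x$.
\end{lem}

\begin{proof}
Take a chordal supergraph $J'$ of $J$ and an ordering in which the earlier
$J'$-neighbours of each vertex form a clique of size at most $t$. Make the first
vertex the root, and recurse on the components of what remains of $J$. A
neighbour of $V(T_x)$ is an ancestor of $x$, and is joined to $x$ by a path whose
internal vertices come after $x$. A shortest such path in $J'$ is a single edge.
\end{proof}

\subsection{Topological Graphs and Local Families}

In a \defn{topological graph}, vertices are distinct points and edges are simple
curves that pass through no other vertices. Two edges have finitely many common
points, and no three have a common internal point. A common internal point is a
\defn{crossing}.

Pinchasi proved that a $k$-matching-planar graph on $n$ vertices has at most
$3e(2k+1)n$ edges (see \cite[Lemma~4.1]{AFPS} and \cite[Lemma~5.2]{HKW}).
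Repeatedly removing a vertex of minimum degree gives the following.

\begin{lem}\label{lem:orient}
Every $k$-matching-planar graph has an orientation with outdegree at most
$17(2k+1)$.
\end{lem}

A \defn{$K$-local family} in a graph $X$ is an indexed family $(R_v)$ of
non-empty sets, called \defn{regions}, whose union is $V(X)$, such that any two
(possibly equal) vertices of a region $R_v$ are joined by a path in $X[R_v]$
that meets at most $K$ regions.

\begin{lem}\label{lem:local}
Let $G$ be a $k$-matching-planar graph with at least three vertices, where
$k\geq1$. For some $K\in\OO(k^2)$, there is a $K$-local family
$(R_v:v\in V(G))$ in a simple plane triangulation such that
$R_u\cap R_v\neq\emptyset$ for each $uv\in E(G)$.
\end{lem}

\begin{proof}
Orient $G$ with outdegree at most $d:=17(2k+1)$. In a $k$-matching-planar
drawing, place a vertex at each crossing and subdivide each resulting edge. Add
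edges to obtain a simple plane triangulation $X$. Each edge $e$ of $G$ is now a
path $L_e$ in $X$. Let $R_v$ consist of $v$ and the vertices of all $L_e$ such
that $e$ has head $v$.

Given $e$, let $U$ consist of the ends of $e$ and the ends of a maximal matching
among the edges crossing $e$. If $L_e$ meets $R_w$, then $w$ is in $U$ or is an
out-neighbour of a vertex in $U$. So $L_e$ meets at most $(2k+2)(d+1)$ regions.
Unless $v$ is isolated, any two vertices of $R_v$ are joined within $R_v$ using
at most two paths $L_e$. Thus $K:=(4k+4)(d+1)$ suffices.
\end{proof}

\section{Slits}\label{sec:slits}

Throughout this section, $(R_v)$ is a $K$-local family in a simple plane
triangulation $X$.

\begin{lem}\label{lem:cycles}
There are pairwise disjoint paths in $X$, called \defn{slits}, each partitioned
into subpaths called \defn{links}, and there is a rooted binary tree of cycles
of $X$, such that:
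\begin{enumerate}[(a)]
\item each link meets at most $K$ regions, and each region meets at most six
links;
\item the root is the outer triangle, which meets no slit, and the leaves are
the inner faces; the disc bounded by any non-leaf cycle is split by a path into
the discs bounded by its two children;
\item each cycle $F$ of the tree contains at most four disjoint subpaths of
slits, such that the other vertices of $F$ lie on no slit and together meet at
most $16K$ regions.
\end{enumerate}
\end{lem}

\begin{proof}
A \defn{seam} is a path with a distinguished, possibly empty, subpath (its
slit), such that the vertices outside the slit together meet at most $4K$
regions. We construct disjoint seams and the tree from the top down. We maintain
that $V(F)$ is partitioned into at most four subpaths of $F$, each a subpath of
a seam, and that no vertex strictly inside an unprocessed cycle is on a seam.
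This implies (c). The three outer vertices are seams with empty slits.

Let $F$ be an unprocessed cycle that does not bound an inner face. If $F$ is a
triangle, take the face $abz$ inside $F$ at an edge $ab$ of $F$. Split $F$ along
$azb$, and make $z$ a seam with an empty slit. Otherwise, refine the partition
of $F$ into exactly four paths $F_1,F_2,F_3,F_4$, in cyclic order.

For each vertex $p$ strictly inside $F$, take a shortest sequence
$v_0,\dots,v_m$ such that $p\in R_{v_0}$, consecutive regions touch, and
$R_{v_m}$ meets $F$. Walk from $p$ to $F$ through these regions in order, using
in each one a path that meets at most $K$ regions, and stop on first reaching
$F$. Remove closed subwalks. This gives a path $\Gamma_p$ that is the
concatenation of possibly empty subpaths $Q_0,\dots,Q_m$, where $Q_i$ lies in
$R_{v_i}$ and meets at most $K$ regions. Call $Q_0,\dots,Q_{m-2}$ the
\defn{deep} parts of $\Gamma_p$. By the minimality of $m$:
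\begin{itemize}
\item[$(*)$] A region that meets a deep part of $\Gamma_p$ avoids $F$, and so
lies strictly inside $F$. It meets at most three deep parts of $\Gamma_p$.
\end{itemize}
For $p\in V(F)$, let $\Gamma_p$ be the one-vertex path, with no deep parts.

Give $p$ colour $i$ if $\Gamma_p$ ends in $F_i$. Apply Sperner's Lemma with
colours 3 and 4 merged. We obtain an edge $pp'$ of a face inside $F$ whose ends
are coloured $\{1,3\}$ or $\{2,4\}$. If $\Gamma_p$ and $\Gamma_{p'}$ are
disjoint, let $\Gamma:=\Gamma_p$ and $\Gamma':=\Gamma_{p'}$. Otherwise, let $z$
be the last vertex of $\Gamma_p$ on $\Gamma_{p'}$, let $\Gamma$ be the part of
$\Gamma_p$ after $z$, and let $\Gamma'$ be the part of $\Gamma_{p'}$ from $z$
onwards. In both cases $\Gamma$ and $\Gamma'$ are disjoint and their first
vertices are adjacent. So they form a path $S$ across the disc of $F$, between
two opposite paths of the partition.

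Split $F$ along $S$, and make the interior of $S$ a seam. Its links are the
non-empty intersections of $\Gamma$ with the deep parts of $\Gamma_p$, and of
$\Gamma'$ with the deep parts of $\Gamma_{p'}$. These links are consecutive
along $S$, and their union is the slit. The rest of $S$ lies in at most four
non-deep parts, and so meets at most $4K$ regions. Each child of $F$ consists of
the new seam and subpaths of three of $F_1,\dots,F_4$. Each child also encloses
fewer faces than $F$, so the process ends.

By $(*)$, a region meets at most six links of one slit. Suppose that a region
meets the slits created in two different cycles $F$ and $F'$. It lies strictly
inside both, so we may assume that $F'$ is a descendant of $F$. But the slit
created in $F$ has no vertex strictly inside $F'$, a contradiction. This proves
(a).
\end{proof}

We now cut along the slits. Draw a closed curve, called a \defn{ring}, closely
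around each slit. At each vertex $z$ of the slit, the ring crosses every edge at
$z$ that is not an edge of the slit. Place a vertex at each such crossing, and
say that it \defn{belongs} to the link containing $z$. The ring vertices that
belong to one link form at most two connected sets, one on each side of the
link. Add edges within faces to obtain a map $X'$, which contains a subdivision
of $X$.

The vertices of a slit and its ring form a \defn{hole}. Let $R'_v$ be obtained
from $R_v$ by removing all slit vertices, and adding all ring vertices that
belong to links met by $R_v$. The components of $X'[R'_v]$ are the \defn{pieces}
of $v$. If $R_v$ meets no slit, then it is a single piece. Otherwise, since $R_v$
is connected in $X$, every piece of $v$ contains ring vertices. So $v$ has at
most twelve pieces, by Lemma~\ref{lem:cycles}(a). Holes and pieces are called
\defn{objects}. They are connected and cover $V(X')$.

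\begin{lem}[Slit Lemma]\label{lem:slit}
Let $J$ be the graph on the objects in which two objects are adjacent if they
touch in $X'$. Then $J$ is connected and has treewidth at most $900K$.
\end{lem}

\begin{proof}
The graph $J$ is connected because $X'$ is. For a cycle $F$ of the tree, let
$B(F)$ be the set of objects that meet its subdivision in $X'$. By
Lemma~\ref{lem:cycles}(c), this subdivision contains at most eight ring
vertices, one beyond each end of each slit subpath. Each of them lies in at most
$K$ sets $R'_v$. Also, it meets at most four holes. So
$|B(F)|\leq12(16K+8K)+4\leq300K$.

Let the bag of $F$ be the union of $B(F)$ and the sets $B(F')$ for its children
$F'$. Each vertex and edge of $X'$ lies in the closed disc of some leaf, and all
vertices of $X'$ in that disc lie on its boundary. So any two touching objects
share a bag. Now suppose that an object occurs in bags on both sides of the tree
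edge from $F$ to its parent. Then it has a vertex inside or on $F$, and a vertex
outside or on $F$. Being connected, it lies in $B(F)$, and hence in the bags at
both ends of that tree edge. So we have a tree decomposition with bags of size
at most $900K$.
\end{proof}

\section{Shields and Cells}\label{sec:cells}

This section shows that an arrangement of bounded treewidth can be divided into
cells with the desired properties. The holes must be left intact, so we allow
some vertices to be blocked.

\subsection{Shields}

Let $D$ be a connected set in a map, and let $Y\subseteq N(D)$. A \defn{cut
edge} is an edge with exactly one end in $D$. The boundary walk of each face
uses cut edges either twice or not at all. So the cut edges fall into disjoint
cyclic sequences in which consecutive edges share a face. A \defn{run} is a
maximal sequence of consecutive cut edges that each have an end in $Y$. To
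\defn{shield $D$ from $Y$}, do the following for each run.
\begin{itemize}
\item Subdivide each edge of the run, and join consecutive subdivision vertices
through their common face. Contract the resulting path to a new vertex $\alpha$,
called a \defn{shield}.
\item If the run is an entire cyclic sequence, close the path to a cycle before
contracting it, so that $\alpha$ has a loop. If a face beside the loop has
length 4, split it by an edge from $\alpha$ to one of its existing neighbours.
\item Otherwise, beyond each end of the run there is a triangular face $uzw$,
where $u\in D$, the edge $uz$ is in the run, and $w\in N(D)\setminus Y$. Add the
edge $\alpha w$ in this face. Call $w$ an \defn{anchor} of $\alpha$, and note
that $w$ has a neighbour in $Y$.
\end{itemize}
The result is a map with no edge between $D$ and $Y$. The edges from $\alpha$ to
$D$ are \defn{inner}, and those from $\alpha$ to $Y$ are \defn{outer}. In the
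cyclic order at $\alpha$, the loop or the two anchor edges separate the inner
edges from the outer edges.

A vertex $f\notin C$ \defn{fans onto} a set $C$ if the edges from $f$ to $C$ form
a non-empty interval in the cyclic order at $f$. In a map, this implies that the
neighbours of $f$ in $C$ form a connected set. Every shield fans onto $D$.

A \defn{refinement inside} a connected set $C$ is a map obtained by a sequence
of shieldings, in each of which $D$ consists of vertices of $C$ and vertices
created earlier in the sequence.

\begin{obs}\label{obs:refine}
In a refinement inside $C$, let $C^+$ consist of $C$ and the new vertices. Then
$C^+$ is connected, and its neighbourhood is the original neighbourhood of $C$.
Only edges with an end in $C$ are subdivided, and no edge is added between two
old vertices. Every vertex that fanned onto $C$ fans onto $C^+$.
\end{obs}

Each statement is checked one shielding at a time. For the last, note that an
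edge added at an old vertex outside $C$ is placed next to an edge leading to $D$
or to a shield.

Given a refinement $X^*$ of $X$, let $Q^*$ be the subdivision in $X^*$ of a path
$Q$ of $X$. For $R\subseteq V(X)$, let $R^*$ consist of $R$ and the vertices
that subdivide edges of $X[R]$.

\subsection{The Cell Lemma}

Consider a map $X$, a set $Z$ of \defn{blocked} vertices, a rooted tree $T$, and
a connected set $R_x\subseteq V(X)$ for each node $x$ of $T$. Let $C_x$ be the
union of the sets $R_y$ with $y\in T_x$. The \defn{core} $C$ is the union of all
the sets $R_x$. Let $A(x)$ be the set of nodes $a\notin T_x$ such that $R_a$
touches $C_x$. An unblocked vertex outside $C$ is a \defn{rim vertex}. These
data form a \defn{$(t,h)$-configuration} if:
\begin{enumerate}[(C1)]
\item for each $x$, the set $C_x$ is connected, and $A(x)$ consists of at most
$t$ ancestors of $x$;
\item every rim vertex fans onto $C$, and no two distinct rim vertices are
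adjacent;
\item for each $x$, there are at most $h$ connected subsets of $Z\setminus C_x$
that together contain every vertex of $Z\cap N(C_x)$ with an unblocked
neighbour.
\end{enumerate}

Define $\rho(0,h,L):=0$. For $t\geq1$, writing $h':=h+2t^2$, define
\[
\rho(t,h,L):=(6Lt^2+1)\bigl(6L(h'^2+2)+3\bigr)\bigl(\rho(t-1,h',L)+13^t+1\bigr).
\]
Note that $\rho(t,t,L)\leq(Lt)^{\OO(t)}$ for $L,t\geq2$.

\begin{lem}[Cell Lemma]\label{lem:cell}
For every $(t,h)$-configuration, there is a refinement $X^*$ of $X$ inside $C$
and a partition of $V(X^*)\setminus Z$ into connected sets, called
\defn{cells}, such that:
\begin{enumerate}[(a)]
\item each edge of $X$ is subdivided at most $13^t$ times, and is not subdivided
if both its ends are blocked;
\item each cell meets $R_x^*$ for at most $(t+1)^2$ nodes $x$;
\item if a path $Q$ in $X-Z$ meets at most $L$ of the sets $R_x$, then its ends
are joined by a walk in $X^*$ that uses only cells meeting $Q^*$, and that
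changes cell at most $\rho(t,h,L)$ times.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $t$. If $t=0$, then $T$ has one node, since $C$ is
connected. Take $X^*:=X$, with the components of $X-Z$ as cells. Now assume that
$t\geq1$, and let $h':=h+2t^2$. Throughout, $N(\cdot)$ refers to $X$.

\header{Generations}
By (C1), the sets $C_x$ and $C_y$ do not touch if $x$ and $y$ are incomparable.
It follows that if $x$ is a child of $y$, then
$y\in A(x)\subseteq A(y)\cup\{y\}$. Define the \defn{generation} of the root to
be 0. For any other node $x$, define it to be $g(x):=g(a)+1$, where $a$ is the
highest node of $A(x)$. By induction on depth, the generation of a child equals
that of its parent or exceeds it by 1.

A \defn{leader} is the root, or a node whose generation exceeds that of its
parent. For a leader $q$, let $P_q$ be the subtree formed by the nodes of $T_q$
with generation $g(q)$. These subtrees partition $T$. Every node in $A(q)$ has
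generation exactly $g(q)-1$. For every non-root node $x\in P_q$, the highest node
of $A(x)$ is not in $P_q$. Hence
\begin{equation}\label{eq:drop}
|A(x)\cap P_q|\leq t-1\qquad\text{for all }x\in P_q.
\end{equation}

The \defn{home} of a core vertex is the deepest node $x$ such that $R_x$ contains
it. The \defn{home} of a rim vertex is the deepest node $x$ such that $C_x$
contains all its core neighbours. Let $g(z)$ be the generation of the home of
$z$. For a leader $q$, an unblocked vertex $z\in N(C_q)$ is
\begin{itemize}
\item \defn{far} from $q$ if $g(z)\leq g(q)-4$,
\item \defn{near} $q$ if $g(q)-3\leq g(z)\leq g(q)-1$, and
\item \defn{enclosed} by $q$ if $g(z)\geq g(q)$.
\end{itemize}
The home of a far or near vertex is an ancestor of $q$, while the home of an
enclosed vertex is in $T_q$. A core vertex in $N(C_q)$ has its home in $A(q)$.
So far vertices and enclosed vertices are rim vertices. All core neighbours of
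an enclosed vertex lie in $C_q$, so by (C2) an enclosed vertex has no near
neighbour.

\begin{claim}\label{cl:far}
At most $2t^2$ vertices are far from any leader $q$.
\end{claim}

\begin{proof}
Suppose that $f$ is far from $q$. For $i\in\{1,2,3\}$, let $q_i$ be the leader
of generation $g(q)-i$ that is an ancestor of $q$. The core neighbours of $f$
form a connected set, which meets $C_q$ and is not contained in $C_{q_3}$. So
$f$ has a neighbour in $R_a$ for some $a\in A(q_1)$, and a neighbour in $R_b$
for some $b\in A(q_3)$. Here $g(a)=g(q)-2$ and $g(b)=g(q)-4$. Thus
$a\notin A(q)$, so $R_a$ is disjoint from $C_q$. Likewise $b\notin A(q_2)$, so
$R_b$ is disjoint from $C_{q_2}$, which contains $R_a\cup C_q$. Three far
vertices with the same pair $(a,b)$ would therefore give a $K_{3,3}$ minor.
\end{proof}

Take the sets given by (C3) for $q$, merging any that intersect, and add a
singleton for each vertex far from $q$. These are the \defn{walls} of $q$. They
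are at most $h'$ pairwise disjoint connected sets, all disjoint from $C_q$.

\header{Construction}
Process the leaders in post-order, so that each comes after its descendants.
Processing the leaders in a subtree $T_p$, where $p$ is a leader, will amount to
a refinement inside $C_p$. Let $C_p^+$ consist of $C_p$ and the vertices that
this refinement creates. Say a leader $p$ \defn{hangs} from $q$ if its parent is
in $P_q$. When $q$ is reached, let $D_q$ be the union of $C_q$ and the sets
$C_p^+$ for all $p$ hanging from $q$. By Observation~\ref{obs:refine}, $D_q$ is
connected and its current neighbourhood is $N(C_q)$. Perform two steps.

\emph{Step 1.} Shield $D_q$ from the set of vertices near $q$. Call the new
vertices the \defn{main shields} of $q$. Each of their anchors has a near
neighbour, so it is either far, or blocked with an unblocked neighbour. Thus
every anchor lies in a wall of $q$.

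\emph{Step 2.} Let the \defn{territory} $\Sigma_q$ consist of the main shields
of $q$ and the unblocked vertices of $X$ with home in $P_q$. In the current map,
declare all vertices outside $\Sigma_q$ to be blocked. For $x\in P_q$, let
$R'_x$ be the union of $R_x$ and the sets $C_p^+$ such that $p$ hangs from $q$
and $x\in A(p)$. With the tree $P_q$, these data form the
\defn{subconfiguration} of $q$. Apply induction to it, which is justified by
Claim~\ref{cl:sub} below. This refines the current map inside $D_q$, and
produces the \defn{cells of $q$}.

An edge of $X$ with both ends in $Z$ is not subdivided in either step. So the
sets given by (C3) stay connected throughout.

\begin{claim}\label{cl:sub}
The subconfiguration of $q$ is a $(t-1,h')$-configuration with core $D_q$.
\end{claim}

\begin{proof}
Every vertex that subdivides an edge of $X[R_x]$, where $x\in P_q$, lies in one
of the sets $C_p^+$ added to $R_x$. These sets are connected and touch $R_x$. So
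$R'_x$ is connected. Let $C'_x$ be the analogue of $C_x$ in the
subconfiguration. It is the union of $C_x$ and the sets $C_p^+$ with $p$ hanging
from $q$ and $p\in T_x$. So $C'_x$ is connected, and $C'_q=D_q$. By
Observation~\ref{obs:refine}, each current neighbour of $C'_x$ is in $N(C_x)$ or
is a main shield of $q$. In particular, if $p$ hangs from $q$ and $p\notin T_x$,
then $C_p^+$ does not touch $C'_x$. It follows that if $a\in P_q\setminus T_x$
and $R'_a$ touches $C'_x$, then $a\in A(x)$. Now (C1) follows from
\eqref{eq:drop}.

The new rim vertices are the main shields of $q$, and the rim vertices of $X$
with home in $P_q$. The former fan onto $D_q$. The latter are enclosed by $q$,
so they fan onto $D_q$ by Observation~\ref{obs:refine}. An enclosed vertex is
neither near nor an anchor, so it is not adjacent to a main shield of $q$.
Distinct main shields of $q$ are not adjacent. This proves (C2).

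For (C3), let $w\notin\Sigma_q$ be a current neighbour of $C'_x$ that has a
neighbour $z\in\Sigma_q$. Then $w\in N(C_x)$. First suppose that $w\in Z$. Then
$w$ has an unblocked neighbour in $X$. Indeed, if $z$ is a vertex of $X$ then we
can take $z$. Otherwise $z$ is a main shield, and $w$ is an anchor of $z$ or the
end of an inner edge, so $w$ was adjacent to a near vertex. Hence $w$ lies in
one of the $h$ sets given by (C3) for $x$. These sets avoid $\Sigma_q\cup C'_x$.

Now suppose that $w\notin Z$. For $p$ hanging from $q$, the set $C_p$ is
contained in $C_x$ or does not touch it, so $w\notin C_p$. Since
$w\notin\Sigma_q$, it follows that $w\notin C_q$, and so $w\in N(C_q)$. The
vertex $w$ is not near $q$, because it is still adjacent to $D_q$ after Step~1.
If $w$ were enclosed by $q$, then its home would lie in $T_p$ for some $p$
hanging from $q$, and $w$ would have no neighbour in $\Sigma_q$. So $w$ is far
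from $q$. Claim~\ref{cl:far} now gives (C3) with $h'=h+2t^2$.
\end{proof}

Let $X^*$ be the final map, and take the cells of all the leaders. The
territories partition the set of unblocked vertices of $X$ and main shields, so
the cells partition $V(X^*)\setminus Z$. Once the cells of $q$ are formed, their
vertices are blocked in every later subconfiguration, and none of them is near a
later leader. So no edge between two of these vertices is subdivided again. In
particular, the cells remain connected, and the walks given by induction
survive in $X^*$.

\header{Proof of (a)}
An edge of $X$ receives a main shield of $q$ only if one end $u$ is in $C_q$ and
the other end $z$ is near $q$. The leaders $q$ for which this happens are
pairwise comparable, and satisfy $g(z)<g(q)\leq g(z)+3$. So the edge receives at
most three main shields. Counting its ends, at most five vertices on the
subdivided edge lie in territories. Step~2 for $q$ subdivides only edges with an
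end in $\Sigma_q$. Hence the total number of subdivisions is at most
$3+10\cdot13^{t-1}\leq13^t$.

\header{Proof of (b)}
Consider a cell of $q$, and the subdivided copy of $X[R_y]$ at the start of
Step~2 for $q$. If $y\in P_q$, then this copy lies in $R'_y$. If
$y\notin P_q\cup A(q)$, then it contains no vertex of $\Sigma_q$, so Step~2 does
not change it and $R_y^*$ avoids the cell. By induction, the cell meets $R_y^*$
for at most $t^2+t$ nodes $y$.

\header{Proof of (c)}
Call a leader $q$ \defn{relevant} if $Q$ has a vertex $u\in C_q$ with
$g(u)\leq g(q)+2$. The core vertices of $Q$ have at most $L$ distinct homes, so
at most $3L$ leaders are relevant. Let $F$ be the set of vertices that are far
from some relevant leader. By Claim~\ref{cl:far}, $|F|\leq6Lt^2$. Let $Q_0$ be a
component of $Q-F$. It avoids the walls of every relevant leader.

Consider an edge of $Q_0$. By (C1) and (C2), we can name its ends $u$ and $z$ so
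that $u\in C$, and the home of $z$ is equal to or an ancestor of the home of
$u$. Say the home of $u$ is in $P_q$, so $q$ is relevant. There are two cases.
\begin{enumerate}[(i)]
\item If $g(z)=g(u)$, then $u,z\in\Sigma_q$ and the edge receives no main
shield.
\item Otherwise $z\in N(C_q)$, and $g(z)\geq g(u)-3$ because $z\notin F$. In
order from $u$ to $z$, the edge receives one main shield from each of the
leaders of generations $g(u),g(u)-1,\dots,g(z)+1$ at or above $q$. These leaders
are all relevant, and the first of these shields lies in $\Sigma_q$.
\end{enumerate}
Call the vertices of $X$ and the main shields \defn{marked}. A \defn{switch} is a
segment of $Q_0^*$ between consecutive marked vertices that lie in different
territories. By (i) and (ii), every switch starts, at one of its ends, with an
outer edge of a main shield of a relevant leader.

Now follow the construction, maintaining a walk that is initially $Q_0$. The walk
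is subdivided whenever its edges are. Immediately after Step~1 for a relevant
leader $q$, delete closed subwalks until each main shield of $q$ is visited at
most once.

\begin{claim}\label{cl:outer}
At that moment, the walk uses an outer edge at no more than $h'^2+2$ main
shields of $q$.
\end{claim}

\begin{proof}
Every main shield of $q$ is adjacent to the connected set $D_q$. Three of them
with anchors in the same two distinct walls would give a $K_{3,3}$ minor. So at
most $2\binom{h'}{2}\leq h'^2$ of them have anchors in two distinct walls.

Any other main shield $\alpha$ of $q$ has a loop, or has both anchors in one
wall. So there is a cycle through $\alpha$, with all its other vertices in that
wall, that separates the inner edges at $\alpha$ from the outer edges. The set
$D_q$ lies on the inner side of this cycle, and hence so does every other main
shield of $q$. The walk avoids the walls of $q$ and visits $\alpha$ at most
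once. So if it uses an outer edge at $\alpha$, then the whole of the walk before
$\alpha$, or the whole of the walk after $\alpha$, lies on the outer side. Thus
$\alpha$ is the first or the last main shield of $q$ on the walk.
\end{proof}

Later operations only subdivide the walk or delete parts of it, and the walk is
cut only at marked vertices. So the final walk traverses at most
$m:=6L(h'^2+2)$ switches. Each switch has at most $13^t+1$ edges, by (a).

The switches divide the walk into at most $m+1$ stretches, and the marked
vertices of each stretch lie in a single territory $\Sigma_q$. Two consecutive
marked vertices of the stretch are the ends of an edge in case (i), or are $u$
and the first shield in case (ii). In both cases, the edge $uz$ of $X$ is
untouched before $q$ is processed. So these two marked vertices are adjacent at
the start of Step~2 for $q$. Hence the marked vertices of the stretch contain a
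path of unblocked vertices in the subconfiguration of $q$, with the same ends as
the stretch. This path meets at most $L$ of the sets $R'_x$, since a vertex of
$\Sigma_q$ lies in $R'_x$ only if it lies in $R_x$. By induction, the stretch can
be replaced by a walk that uses only cells meeting $Q^*$ and changes cell at
most $\rho(t-1,h',L)$ times.

There are at most $|F|+1$ components $Q_0$, and at most $2|F|$ edges of $Q$ are
incident to $F$. So the total number of changes of cell is at most
\[
(|F|+1)(m+3)\bigl(\rho(t-1,h',L)+13^t+1\bigr)\leq\rho(t,h,L).\qedhere
\]
\end{proof}

\section{Simple Drawings of Shallow Minors}\label{sec:draw}

This section proves Theorem~\ref{thm:draw}. We begin with a standard uncrossing
argument (compare the swap operation in \cite{HLRT}).

\begin{lem}\label{lem:guided}
Let $H$ be a plane graph. Suppose that each vertex $v$ of $G$ is assigned a
vertex $b_v$ of $H$, and each edge $uv$ of $G$ is assigned a $b_ub_v$-path in
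$H$. Then $G$ has a drawing in which two edges cross only if their paths
intersect. If the intersection of any two of the paths is empty or a path, then
this drawing can be chosen to be simple.
\end{lem}

\begin{proof}
For each $v\in V(G)$, attach $v$ to $b_v$ as a new leaf of $H$, and extend the
paths to these leaves. Thicken the vertices of $H$ to discs and its edges to
bands. Consider drawings of $G$ in which each vertex lies in its own disc, each
edge passes once through each disc and band of its path in order, and crossings
are transversal and interior to discs or bands. Such drawings exist, and they
satisfy the first assertion. Take one with the fewest crossings.

Assume the second hypothesis, and suppose that two edges have two common points.
Between these points, the two edges pass through the same sequence of discs and
bands. Exchange these two arcs. At least one of the two points was a crossing.
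At each such point the new curves only touch, and we pull them apart. Delete any
loops that were formed. This gives a drawing of the same kind with fewer
crossings, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:draw}]
Let $(B_v)$ be a $(c,r)$-model of $G$ in a plane graph $H$, and let $b_v$ be a
centre of $H[B_v]$. For each edge $uv$, choose a $b_ub_v$-path in
$H[B_u\cup B_v]$ of length at most $\lambda:=2r+1$. Draw $G$ along these paths
using Lemma~\ref{lem:guided}. Every edge that crosses $uv$ has an end $w$ such
that $B_w$ meets the path of $uv$. So $G$ is $c(\lambda+1)$-matching-planar. By
Lemma~\ref{lem:orient}, $G$ has an orientation with outdegree at most some
$d\in\OO(cr)$.

For each $v$, take the union of $b_v$ and the paths of the edges with head $v$.
Let $S_v$ be a breadth-first spanning tree of this union, rooted at $b_v$. It
has depth at most $\lambda$. If $x\in S_v$, then $x\in B_v$, or $x\in B_u$ for
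some in-neighbour $u$ of $v$. So each vertex of $H$ lies in at most
$\gamma:=c(d+1)$ of these trees. Define a digraph on $V(H)$ with an arc
$y\to x$ whenever $x$ is the parent of $y$ in some $S_v$. It has outdegree at
most $\gamma$, and its underlying graph $H_0$ is a subgraph of $H$.

\header{Heights}
Let $n_j(x)$ be the number of directed walks of length $j$ that end at $x$.
Define
\[
\omega(x):=\sum_{j\geq0}\frac{n_j(x)}{(2\gamma)^j}
\qquad\text{and}\qquad
\pi(x):=\log_{2\gamma}\omega(x).
\]
The sum converges because $n_j(x)\leq|V(H)|\gamma^j$. Since
$\omega(x)=1+\frac1{2\gamma}\sum_{y\to x}\omega(y)$, we have
$\sum_{y\to x}\omega(y)<2\gamma\,\omega(x)$. This has two consequences.
\begin{enumerate}[(i)]
\item If $y\to x$, then $\pi(x)>\pi(y)-1$.
\item Each vertex $x$ has at most $\beta:=\gamma+(2\gamma)^{2\lambda+1}$
neighbours $y$ in $H_0$ with $\pi(y)\geq\pi(x)-2\lambda$.
\end{enumerate}
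For (ii), note that $x$ has at most $\gamma$ out-neighbours, and that each such
in-neighbour $y$ has $\omega(y)\geq(2\gamma)^{-2\lambda}\omega(x)$.

\header{Shortest Paths}
Give each edge $xy$ of $H_0$ the length $1+|\pi(x)-\pi(y)|+\varepsilon_{xy}$.
Here the numbers $\varepsilon_{xy}$ are positive, have sum less than 1, and are
chosen so that shortest paths are unique. For each edge of $G$, with tail $u$ and
head $v$, let $Q_{uv}$ be the shortest $b_ub_v$-path in $H_0$. By uniqueness, the
intersection of any two of these paths is empty or a path. So
Lemma~\ref{lem:guided} gives a simple drawing of $G$ in which two edges cross
only if their paths intersect.

For a path $Q$ from $b_u$ to $b_v$, let $\delta(Q)$ be the total decrease of
$\pi$ over the steps of $Q$ on which $\pi$ decreases. Ignoring the terms
$\varepsilon_{xy}$, the length of $Q$ equals
\[
\pi(b_v)-\pi(b_u)+|E(Q)|+2\delta(Q).
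\]
The path from $b_u$ to $b_v$ in $S_v$ has at most $\lambda$ edges, and has
$\delta\leq\lambda$ by (i). Therefore
\[
|E(Q_{uv})|+2\delta(Q_{uv})<3\lambda+1.
\]
So $Q_{uv}$ has at most $3\lambda$ edges, and $\pi$ decreases by at most
$2\lambda$ on each step.

Fix a vertex $x$ of $H$. By (ii), the paths $Q_{uv}$ through $x$ have at most
$1+\beta+\dots+\beta^{3\lambda}\leq\beta^{3\lambda+1}$ distinct last vertices.
Each vertex of $H$ equals $b_v$ for at most $c$ vertices $v$. So the edges whose
paths contain $x$ have at most $c\beta^{3\lambda+1}$ distinct heads. Hence the
edges that cross any given edge have at most
$\ell:=(3\lambda+1)c\beta^{3\lambda+1}$ distinct heads. The drawing is therefore
$\ell$-matching-planar, and $\ell\in2^{\OO(r^2\log(cr))}$.
\end{proof}

\section{Putting It All Together}\label{sec:final}

We now combine the Slit Lemma and the Cell Lemma.

\begin{proof}[Proof of Theorem~\ref{thm:shallow}]
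We may assume that $G$ has at least three vertices. Let $(R_v:v\in V(G))$ be the
$K$-local family in a triangulation $X$ given by Lemma~\ref{lem:local}. Construct
the map $X'$ and the objects as in Section~\ref{sec:slits}, and let $t:=900K$. By
Lemmas~\ref{lem:slit} and~\ref{lem:tree}, the objects can be indexed by a rooted
tree so that (C1) holds. Let $Z$ be the union of the holes. There are no rim
vertices, so (C2) holds.

Each vertex of $Z\cap N(C_x)$ lies in a hole $O$ whose node is in $A(x)$. The
slit of $O$ is disjoint from $C_x$, because slit vertices lie in no other
object. Every ring vertex of $O$ has a neighbour in this slit. So
$O\setminus C_x$ is connected, and (C3) holds with $h=t$.

Apply the Cell Lemma to this $(t,t)$-configuration, obtaining $X^*$ and its
cells. A \defn{thick link} is a link together with the ring vertices that belong
to it. The thick links partition $Z$, and they are connected in $X^*$ by
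Lemma~\ref{lem:cell}(a). Let $H$ be the planar graph obtained from $X^*$ by
contracting each cell and each thick link.

Say a vertex of $H$ is \defn{available} to $v\in V(G)$ if it is a thick link
whose link meets $R_v$, or a cell that meets $O^*$ for some piece $O$ of $v$. By
Lemmas~\ref{lem:cycles}(a) and~\ref{lem:cell}(b), each vertex of $H$ is
available to at most $c:=(t+1)^2$ vertices of $G$.

Let $a,b\in R_v$. Take an $ab$-path in $X[R_v]$ that meets at most $K$ regions,
and let $P$ be its subdivision in $X'$. The blocked vertices of $P$ lie in at
most six thick links, all available to $v$. Each edge of $P$ with an unblocked
end lies in a piece of $v$. Each maximal unblocked subpath of $P$ consists of
vertices of $X$, so it meets at most $12K$ objects.

Contract the thick links, and delete closed subwalks of $P$ until each thick link
is visited at most once. What remains consists of at most seven unblocked
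subpaths, at most fourteen edges joining these subpaths to thick links, and at
most five edges between thick links. Apply Lemma~\ref{lem:cell}(c) to the
subpaths, and Lemma~\ref{lem:cell}(a) to the edges. We find that the images of
$a$ and $b$ in $H$ are joined by a walk that uses only vertices available to
$v$, and has length at most
\[
r:=7\rho(t,t,12K)+14(13^t+1)+5.
\]

Fix $a\in R_v$, and let $B_v$ be the union of these walks over all $b\in R_v$.
Then $H[B_v]$ has radius at most $r$, and $B_v$ contains the image of $R_v$. For
$uv\in E(G)$, the regions $R_u$ and $R_v$ intersect, and hence so do $B_u$ and
$B_v$. Thus $(B_v)$ is a $(c,r)$-model of $G$ in $H$. Since $K,t\in\OO(k^2)$, we
have $c\in\OO(k^4)$ and $r\in2^{\OO(k^2\log k)}$.
\end{proof}

Theorems~\ref{thm:simple} and~\ref{thm:char} follow at once from
Theorems~\ref{thm:shallow} and~\ref{thm:draw}. It remains to prove the
applications.

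\begin{proof}[Proof of Theorem~\ref{thm:fo}]
Gajarsk\'y et al.~\cite[Section~3]{GGJPT} proved that a weakly sparse class is
transducible from planar graphs if and only if, for some $m$, each of its
members has an $(m,m)$-model in a graph obtained from a planar graph by adding a
dominant vertex $z$. (Their converse direction uses transductions with copying.
As they note, copying makes no difference for planar graphs.)

Given such a model, delete the at most $m$ vertices whose sets contain $z$. What
remains is matching-planar with a bounded parameter, by Theorem~\ref{thm:draw}.
Conversely, suppose that $G-U$ is $k$-matching-planar and $|U|\leq k$. Take the
model of $G-U$ given by Theorem~\ref{thm:shallow}, add a dominant vertex $z$ to
the host graph, and let $B_u:=\{z\}$ for each $u\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wcol}]
We use the transfer argument of \cite{GGJPT}. Let $(B_v)$ be the $(c,r)$-model of
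$G$ in a planar graph $H$ given by Theorem~\ref{thm:shallow}. Let
$s':=(2r+1)(s+1)$, and fix an ordering of $V(H)$ that attains $\wcol_{s'}(H)$.
Order $V(G)$ according to the least element $m_v$ of $B_v$, breaking ties
arbitrarily. If $u$ is weakly $s$-reachable from $v$, then $m_u$ is weakly
$s'$-reachable from $m_v$. Each vertex of $H$ equals $m_u$ for at most $c$
vertices $u$. So $\wcol_s(G)\leq c\wcol_{s'}(H)$. Van den Heuvel et
al.~\cite{HOQRS} proved that $\wcol_{s'}(H)\leq\binom{s'+2}{2}(2s'+1)$, and the
result follows.
\end{proof}

\section{Open Problems}\label{sec:open}

Our bounds are large. The radius in Theorem~\ref{thm:shallow} is exponential
because of the induction in the Cell Lemma, and Theorem~\ref{thm:draw} costs a
second exponential. We have no evidence that either loss is necessary.

\begin{question}
Does Theorem~\ref{thm:simple} hold with $f$ a polynomial?
\end{question}

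\begin{question}
Does Theorem~\ref{thm:shallow} hold with both $c$ and $r$ polynomial in $k$?
\end{question}

The proof of Theorem~\ref{thm:shallow} uses the plane in Sperner's Lemma, in the
exclusion of $K_{3,3}$, and in the fact that every cycle separates.

\begin{question}
Does the analogue of Theorem~\ref{thm:char} hold on every fixed surface, with
both the drawing and the graph $H$ on that surface?
\end{question}

\end{document}
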